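\documentclass[12pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\Large\textbf{An elementary proof of the $\e^{-4}$ existence time\\
for the Kirchhoff equation on the torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\emph{Abstract}. Baldi and Haus proved by a quasilinear normal form that solutions of the
Kirchhoff equation on $\T^d$ with Sobolev data of size $\e$ live for a time of order
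$\e^{-4}$, with bounds that are uniform in the Sobolev index. We give a short,
self-contained proof of their complete statement, with explicit constants.
It rests on one exact identity for a modified energy attached to each eigenvalue of the
Laplacian, and it uses no change of variables.

\medskip\noindent
\emph{Keywords}. Kirchhoff equation, lifespan, modified energies, almost conserved quantities.

\noindent
\emph{MSC2020}: 35L72, 35L15, 35B45.

\bigskip\noindent
\emph{Contents.}
\ref{sec:intro} Introduction ---
\ref{sec:mod} The modified energy ---
\ref{sec:est} Energy estimate ---
\ref{sec:proof} Proof of Theorem \ref{thm:main}.

\section{Introduction}\label{sec:intro}

The subject of this note is the lifespan of small solutions of the Cauchy problem for the
Kirchhoff equation
\begin{equation}\label{K}
\pa_{tt}u-\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)\Delta u=0,
\qquad u(0)=\alpha,\quad \pa_t u(0)=\beta .
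\end{equation}
For data of size $\e$ in $H^{\frac32}\times H^{\frac12}$, the local theory, which goes back to
Bernstein \cite{Be}, Dickey \cite{Di} and Arosio and Panizzi \cite{AP}, guarantees a time of
order $\e^{-2}$. Baldi and Haus \cite{BH} reached the time $\e^{-4}$, assuming half a
derivative more when $d\ge2$. We prove their theorem using only linear ordinary differential
equations, Gronwall's lemma and the Arzel\`a--Ascoli theorem. Not even the local theory is
needed.

Our setting is that of \cite{BH}. The measure on $\T^d=(\R/2\pi\Z)^d$ has total mass one,
$\la\cdot,\cdot\ra$ is the real $L^2$ scalar product, and $\Lm:=(-\Delta)^{\frac12}$.
The mean of $u$ decouples from \eqref{K}, so we work in the spaces $H^s_0$, $s\in\R$,
of real distributions with zero mean and finite norm
\[
\|u\|_s^2:=\sum_{j\in\Z^d\setminus\{0\}}|j|^{2s}|\hat u_j|^2 .
\]
In particular $\int_{\T^d}|\nabla u|^2dx=\|u\|_1^2$. We write
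\[
X^s_T:=C^0([0,T],H_0^{s+\frac12})\cap C^1([0,T],H_0^{s-\frac12}).
\]
The following is Theorem 1.1 of \cite{BH}, with the values $\e_0=\frac15$, $C=2$,
$C_1=\frac1{24}$ for its universal constants.

\begin{theorem}\label{thm:main}
Let $m_0=1$ if $d=1$, and $m_0=\frac32$ if $d\ge2$. Suppose that
$(\alpha,\beta)\in H_0^{m_0+\frac12}\times H_0^{m_0-\frac12}$ satisfies
\[
0<\e:=\|\alpha\|_{m_0+\frac12}+\|\beta\|_{m_0-\frac12}\le\frac15,
\qquad\text{and set}\quad T:=\frac1{24\,\e^4}.
\]
Then \eqref{K} has exactly one solution $u\in X^{m_0}_T$. For every $s\ge m_0$ such that
$(\alpha,\beta)\in H_0^{s+\frac12}\times H_0^{s-\frac12}$, in particular for $s=m_0$,
this solution lies in $X^s_T$ and
\begin{equation}\label{bound}
\max_{t\in[0,T]}\big(\|u(t)\|_{s+\frac12}+\|\pa_tu(t)\|_{s-\frac12}\big)
\le 2\big(\|\alpha\|_{s+\frac12}+\|\beta\|_{s-\frac12}\big).
\end{equation}
\end{theorem}

\begin{remark}[Uniformity in $s$]
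We show that the energy carried by each Fourier sphere $\{|j|=\lm\}$ at most doubles on
$[0,T]$. All the estimates \eqref{bound} are weighted sums of this one bound, which is why
their constant does not depend on $s$.
\end{remark}

\subsection{Strategy of the proof}

Let $U_\lm$ and $V_\lm$ be the potential and kinetic energies of the sphere $|j|=\lm$, and let
$\s=\sum_\mu U_\mu=\|u\|_1^2$. The equation gives $(V_\lm+(1+\s)U_\lm)'=\s'U_\lm$.
The right-hand side is of degree four in $u$, and we want to replace it with a term of degree
six. Split it as
\[
\s'U_\lm=\frac12(\s U_\lm)'+\frac12\sum_{\mu}\big(U_\lm U_\mu'-U_\mu U_\lm'\big).
\]
The first term is a time derivative. In the sum, the resonant term $\mu=\lm$ vanishes. Each of
the other terms, multiplied by $1+\s$, is \emph{exactly} the time derivative of a squared
Wronskian divided by $\lm^2-\mu^2$. This leads to a modified energy $F_\lm$ with
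\[
F_\lm'=-\tfrac32\,\s\s'\,U_\lm
\]
(Section \ref{sec:mod}). The small divisors do not appear in this remainder. They are used
once, to compare $F_\lm$ with $U_\lm+V_\lm$, and a continuity argument then gives the time
$\e^{-4}$ (Section \ref{sec:est}). We do all this for trigonometric polynomials, and pass to the
limit in Section \ref{sec:proof}.

\subsection{Related literature}

The proof in \cite{BH} diagonalizes the principal part by a nonlinear map, performs a step of
normal form, inverts both transformations and estimates the new vector field.
The grouping of modes into spheres and the lower bounds on the divisors come from that paper.
The time $\e^{-6}$ was later obtained for nonresonant data in \cite{BH2}.

Two other proofs of a lifespan $\e^{-4}$ are known, both for general nonlinearities.
Boiti and Manfrin \cite{BM} derive it from a second order identity, which works at the level of
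$H^2\times H^1$. Martinez \cite{Ma} uses the modified energy method of Hunter, Ifrim, Tataru
and Wong \cite{HITW}, with a series of corrections. His result is stronger than
Theorem \ref{thm:main} in that it allows any spectrum and the lifespan is governed by the
$\dot H^{\frac54}\times\dot H^{\frac14}$ norm, but his constants depend on the Sobolev index.
As far as we know, the normal form has been the only proof of the complete statement of
Theorem \ref{thm:main}.

The correction that we use is not new in itself. Pokhozhaev \cite{Po} found a second
conservation law for the equation with coefficient $(c_1+c_2\s)^{-2}$ in place of $1+\s$.
Boiti and Manfrin \cite{BM2} found infinitely many, and Campos, Killip and Vi\c san \cite{CKV}
gave a generating function for them. For that equation on $\T^d$, Bambusi, Haus, Marrocco and
Procesi \cite{BHMP} constructed one exact integral for each eigenvalue. These are the closest
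relatives of our $F_\lm$, and they contain the same sum of squared Wronskians
(see Remark \ref{rem:P}). Sums of this kind are familiar from Uhlenbeck's integrals of the
Neumann system, see \cite{Mo}. A weighted sum of them over $\lm$ also occurs in the leading
correction of \cite{Ma}. The contribution of this note is the identity \eqref{key} for the
classical equation \eqref{K}, and the observation that, used on each sphere separately, it
yields the whole of Theorem \ref{thm:main}.

\section{The modified energy}\label{sec:mod}

Let $\Gamma:=\{|j|:j\in\Z^d\setminus\{0\}\}\subset[1,\infty)$. For $\lm\in\Gamma$, denote by
$u_\lm$ the orthogonal projection of $u$ on the modes $|j|=\lm$, and set
\[
U_\lm:=\lm^2\|u_\lm\|_0^2,\qquad V_\lm:=\|u_\lm'\|_0^2,\qquad E_\lm:=U_\lm+V_\lm,
\qquad \s:=\sum_{\lm\in\Gamma}U_\lm,\qquad a:=1+\s,
\]
where a prime is a time derivative. Then
\begin{equation}\label{norms}
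\|u\|_{s+\frac12}^2+\|u'\|_{s-\frac12}^2=\sum_{\lm\in\Gamma}\lm^{2s-1}E_\lm ,
\end{equation}
and the equation in \eqref{K} is the system
\begin{equation}\label{ode}
u_\lm''+a\lm^2u_\lm=0,\qquad\lm\in\Gamma .
\end{equation}
Since $U_\lm'=2\lm^2\la u_\lm,u_\lm'\ra$, we have
\begin{equation}\label{UV}
|U_\lm'|\le\lm E_\lm,\qquad V_\lm'=-aU_\lm',\qquad U_\lm''=2\lm^2(V_\lm-aU_\lm).
\end{equation}

In this section and the next, \emph{the data are trigonometric polynomials}. We take
$u_\lm\equiv0$ whenever $\alpha_\lm=\beta_\lm=0$, so that \eqref{ode} is a finite dimensional
system and all sums are finite. Its solution is smooth, and it is global because
$\sum_\lm V_\lm+\s+\frac12\s^2$ is constant by \eqref{UV}. Define
\begin{gather*}
W_{\lm\mu}:=\mu^2U_\lm V_\mu+\lm^2U_\mu V_\lm-\tfrac12U_\lm'U_\mu',
\qquad
G_\lm:=\sum_{\mu\in\Gamma\setminus\{\lm\}}\frac{W_{\lm\mu}}{\lm^2-\mu^2},\\
F_\lm:=V_\lm+a\big(1-\tfrac12\s\big)U_\lm-\tfrac12G_\lm .
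\end{gather*}

\begin{lemma}\label{lem:key}
For every $\lm\in\Gamma$,
\begin{equation}\label{key}
F_\lm'=-\tfrac32\,\s\s'\,U_\lm .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{UV},
\begin{align*}
W_{\lm\mu}'
&=\mu^2(U_\lm'V_\mu-aU_\lm U_\mu')+\lm^2(U_\mu'V_\lm-aU_\mu U_\lm')\\
&\qquad-\lm^2(V_\lm-aU_\lm)U_\mu'-\mu^2(V_\mu-aU_\mu)U_\lm'\\
&=a(\lm^2-\mu^2)(U_\lm U_\mu'-U_\mu U_\lm').
\end{align*}
Divide by $\lm^2-\mu^2$ and sum over $\mu\ne\lm$. The last factor vanishes for $\mu=\lm$, so
the sum can be extended to all $\mu$, and
\[
G_\lm'=a(\s'U_\lm-\s U_\lm').
\]
The derivative of $a(1-\frac12\s)=1+\frac12\s-\frac12\s^2$ is $(\frac12-\s)\s'$. Therefore
\[
F_\lm'=\big[-a+a(1-\tfrac12\s)+\tfrac12a\s\big]U_\lm'
+\big[\tfrac12-\s-\tfrac12a\big]\s'U_\lm .
\]
The first bracket is zero and the second is $-\frac32\s$.
\end{proof}

\begin{remark}[Why the identity holds]\label{rem:P}
This remark is not used below. The quantity $W_{\lm\mu}$ is the squared Wronskian
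$\lm^2\mu^2\|u_\lm\otimes u_\mu'-u_\lm'\otimes u_\mu\|^2$.
For a general coefficient $a=m(\s)$ and a constant $c$, the computation above gives
\[
\big(V_\lm+a(1-c\s)U_\lm-cG_\lm\big)'=\big[(1-c\s)m'(\s)-2c\,m(\s)\big]\s'U_\lm ,
\]
where $m'=dm/d\s$. The bracket vanishes for Pokhozhaev's coefficient $m=(1-c\s)^{-2}$, and for
$c=-1$ one recovers the integrals $\mathcal I^{(1)}_{\lm^2}$ of \cite{BHMP}.
Our choice $c=\frac12$ is the one for which $(1-c\s)^{-2}$ is tangent to $1+\s$ at $\s=0$.
\end{remark}

\section{Energy estimate}\label{sec:est}

Let $N:=\sum_\mu\mu^{2m_0-1}E_\mu$, which is \eqref{norms} with $s=m_0$.
Since $2m_0-1\ge1$, the first bound in \eqref{UV} gives
\begin{equation}\label{sigma}
0\le\s\le N,\qquad|\s'|\le N .
\end{equation}

\begin{lemma}\label{lem:comp}
At any time at which $N\le1$, one has, for every $\lm\in\Gamma$,
\[
|F_\lm-E_\lm|\le2NE_\lm,\qquad|F_\lm'|\le\tfrac32N^2E_\lm .
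\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{key} and \eqref{sigma}. For the first, let $\mu\ne\lm$.
Then $|\lm^2-\mu^2|$ is a positive integer, and it is at least $\lm+\mu$ if $d=1$. Hence, in
both cases of the definition of $m_0$,
\[
\frac{\max(\lm,\mu)^2}{|\lm^2-\mu^2|}\le1+\frac{\mu^2}{|\lm^2-\mu^2|}\le2\mu^{2m_0-1}.
\]
From $U_\lm V_\mu+U_\mu V_\lm\le E_\lm E_\mu$ and $|U_\lm'U_\mu'|\le\lm\mu E_\lm E_\mu$ we get
$|W_{\lm\mu}|\le\frac32\max(\lm,\mu)^2E_\lm E_\mu$. Thus $|G_\lm|\le3NE_\lm$, and it remains
to observe that $F_\lm-E_\lm=\frac12\s(1-\s)U_\lm-\frac12G_\lm$.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $0<\e\le\frac15$, $T=1/(24\e^4)$, and $N(0)\le\e^2$. Then
\begin{equation}\label{double}
E_\lm(t)\le2E_\lm(0)\qquad\text{for all }\lm\in\Gamma
\end{equation}
at every time $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\tau\in[0,T]$ be the largest time such that \eqref{double} holds on $[0,\tau]$.
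On this interval $N\le2\e^2\le1$, so Lemma \ref{lem:comp} gives
\begin{align*}
|E_\lm(\tau)-E_\lm(0)|
&\le|E_\lm(\tau)-F_\lm(\tau)|+\int_0^\tau|F_\lm'|\,dt+|F_\lm(0)-E_\lm(0)|\\
&\le(8\e^2+12\e^4\tau+2\e^2)E_\lm(0)\le\tfrac9{10}E_\lm(0).
\end{align*}
Hence \eqref{double} is strict at $t=\tau$ for the finitely many $\lm$ with $E_\lm(0)>0$,
while the other $E_\lm$ vanish identically. By continuity, $\tau=T$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

What is left is a standard approximation argument and the usual uniqueness estimate
(compare \cite{Di}, \cite{AP}, \cite{CKV}), which we include for completeness.

\medskip\noindent
\emph{Existence and bounds.}
Let $(\alpha,\beta)$ be as in the theorem, and set
$E_\lm^0:=\lm^2\|\alpha_\lm\|_0^2+\|\beta_\lm\|_0^2$, so that
$\sum_\lm\lm^{2m_0-1}E_\lm^0\le\e^2$. Let $u^{(n)}$ be the solution whose data are the
truncations of $\alpha,\beta$ to the modes $|j|\le n$. By Lemma \ref{lem:boot} and
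\eqref{sigma}, on $[0,T]$ we have
\[
E_\lm^{(n)}\le2E_\lm^0,\qquad 0\le\s^{(n)}\le2\e^2,\qquad|(\s^{(n)})'|\le2\e^2 .
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $\s^{(n)}$ converges uniformly on $[0,T]$ to
some function $\s$. Solutions of a linear ordinary differential equation depend continuously on
its coefficients. So, for each $\lm$, along this subsequence $u_\lm^{(n)}$ converges in
$C^1([0,T])$ to the solution $u_\lm$ of
\[
u_\lm''+(1+\s)\lm^2u_\lm=0,\qquad u_\lm(0)=\alpha_\lm,\quad u_\lm'(0)=\beta_\lm .
\]
The limit satisfies $E_\lm\le2E_\lm^0$ on $[0,T]$, and $\s=\sum_\lm U_\lm$ by dominated
convergence.

Let $s\ge m_0$ be such that $(\alpha,\beta)\in H_0^{s+\frac12}\times H_0^{s-\frac12}$, that is,
$\sum_\lm\lm^{2s-1}E_\lm^0<\infty$. The tails of the series in \eqref{norms} then tend to zero
uniformly on $[0,T]$. Hence $u:=\sum_\lm u_\lm$ converges in $X^s_T$, and it solves \eqref{K}
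because $\s=\|u\|_1^2$. Finally,
\[
\big(\|u\|_{s+\frac12}+\|u'\|_{s-\frac12}\big)^2
\le2\sum_\lm\lm^{2s-1}E_\lm
\le4\big(\|\alpha\|_{s+\frac12}^2+\|\beta\|_{s-\frac12}^2\big),
\]
which implies \eqref{bound}.

\medskip\noindent
\emph{Uniqueness.}
Let $u,\tilde u\in X^1_T\supseteq X_T^{m_0}$ solve \eqref{K} with the same data. Put
$a:=1+\|u\|_1^2$, $\tilde a:=1+\|\tilde u\|_1^2$ and $h:=u-\tilde u$. The identity
\[
\|f\|_1^2-\|g\|_1^2=\la\Lm^{\frac32}(f+g),\Lm^{\frac12}(f-g)\ra,\qquad f,g\in H_0^{\frac32},
\]
shows that $a\in C^1([0,T])$ and that $|a-\tilde a|\le K\|h\|_{\frac12}$ on $[0,T]$ for some
constant $K$. Moreover $h''+a\Lm^2h=(\tilde a-a)\Lm^2\tilde u$, so
$h\in C^2([0,T],H_0^{-\frac12})$. Thus $D:=\|h'\|_{-\frac12}^2+a\|h\|_{\frac12}^2$ is of class
$C^1$, and
\[
D'=a'\|h\|_{\frac12}^2+2(\tilde a-a)\la\Lm^{\frac32}\tilde u,\Lm^{-\frac12}h'\ra\le K_1D
\]
for some constant $K_1$. Since $D(0)=0$, Gronwall's lemma gives $u=\tilde u$. \qed

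\end{document}
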